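\documentclass[12pt]{IEEEtran} \onecolumn
\usepackage{amsmath,amssymb,amsthm,bm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\renewcommand\thetheorem{\arabic{section}.\arabic{theorem}}

\newcommand{\I}{\bm{I}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\lt}{\bm{\ell}_t}
\newcommand{\xt}{\bm{x}_t}
\newcommand{\Phat}{\hat{\bm{P}}}
\newcommand{\new}{\mathrm{new}}

\title{A Short Proof of a Correctness Result\\ for Online Robust PCA}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This work revisits the problem of splitting each vector of a data stream, on arrival, into a sparse part $\xt$ and a part $\lt$ that lies in a slowly changing low-dimensional subspace. Lois and Vaswani proved that, with high probability, the ReProCS algorithm finds every support exactly and estimates $\xt$, $\lt$ and the subspace accurately. We give a short proof of their theorem, with the same algorithm, assumptions and constants. The only tool beyond basic linear algebra is McDiarmid's inequality, applied once per subspace update. The proof also shows that one of the two denseness assumptions is unnecessary, and it improves the decay rate of the error from $0.72$ to $0.3$.
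\end{abstract}

\section{Introduction}

Principal components analysis (PCA) fits a low-dimensional subspace to data, and a few grossly wrong entries can ruin the fit. Robust PCA deals with this by writing the data matrix as a low-rank matrix plus a sparse one. Cand\`es et al.\ \cite{rpca} and Chandrasekaran et al.\ \cite{rpca2} showed that a convex program separates the two once the whole matrix is available.

In the online problem, each column has to be separated when it arrives. A typical use is extracting moving objects from a live video. Qiu et al.\ \cite{qiu} analyzed the Recursive Projected Compressive Sensing (ReProCS) algorithm for this problem, under assumptions on the algorithm's own intermediate estimates. Lois and Vaswani \cite{LV} removed those assumptions.

\subsection{Contributions}

We give an elementary proof of the main theorem of \cite{LV}. The hard part of that theorem is the subspace update, where the noise is correlated with the data. We handle it with two observations. First, the vectors passed to PCA are so short that their whole sample covariance can be replaced by its mean in one step. Second, only one of the two signal--noise cross terms in that mean points out of the signal subspace. The other can be absorbed into the signal. What remains is a linear recursion for the error.

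Later work extended the theorem \cite{LV2,zhan} and found shorter proofs for modified algorithms \cite{dyn,norst,fast}. We compare with these in Section \ref{discussion}.

Several ingredients come from earlier work. The alternation between sparse recovery and subspace recovery, and the error formula \eqref{et}, are from \cite{qiu,LV}. Using support change through a count of outliers per row, followed by Cauchy--Schwarz, is from Vaswani and Narayanamurthy \cite{ddn,dyn}. Lemma \ref{conc} is a known argument from kernel methods \cite{STC,ZB}. Lemma \ref{pert} is a variant of the projection bound of Luo, Han and Zhang \cite[Theorem 2]{LHZ}, arranged so that the cross term is counted once. Lemma \ref{cs} specializes the usual null space argument for $\ell_1$ minimization \cite{CRT,FR} to a projection. We prove all of these in the form needed.

\subsection{Notation}

A prime denotes transpose, $\|\cdot\|$ is the Euclidean or spectral norm, and $\|\cdot\|_F$ is the Frobenius norm. Intervals consist of integers. A \emph{basis matrix} has orthonormal columns. The matrix $\I_\T$ consists of the columns of the identity indexed by $\T$, and $\bm v_\T:=\I_\T'\bm v$. For a tall or square matrix, $\sigma_{\min}(\bm A):=\min_{\|\bm v\|=1}\|\bm A\bm v\|$. Basis matrices of the same size satisfy
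\begin{equation}\label{sym}
\|(\I-\Phat\Phat')\bm P\|=\|(\I-\bm P\bm P')\Phat\|,
\end{equation}
because the square of each side is $1-\sigma_{\min}(\Phat'\bm P)^2$.

\subsection{Organization}

Section \ref{model} gives the model, and Section \ref{result} gives the theorem and the algorithm. Section \ref{discussion} compares our proof with earlier ones. Section \ref{proof} states three lemmas and proves the central one, and Section \ref{conclusion} concludes. The appendices contain the final induction and the proofs of the other two lemmas.

\section{Problem Definition and Assumptions}\label{model}

We observe $\bm m_t=\lt+\xt\in\mathbb R^n$ for $t=1,2,\dots,t_{\max}$, where $t_{\max}$ may be infinite. The model is that of \cite{LV}.

\subsection{Model on $\lt$}

The subspace changes at times $t_1<\dots<t_J$. Put $t_0:=1$ and $t_{J+1}:=t_{\max}+1$. For $t\in[t_j,t_{j+1})$ we have $\lt=\bm P_{(j)}\bm a_t$, where $\bm P_{(j)}$ is an $n\times r_j$ basis matrix. At the $j$th change, $c_{j,\new}\ge1$ columns are appended: $\bm P_{(j)}=[\bm P_{(j-1)}\ \bm P_{(j),\new}]$. Split $\bm a_t$ accordingly into $\bm a_{t,*}$ and $\bm a_{t,\new}$. Let $r:=r_J$ and $c:=\max_jc_{j,\new}$.

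The $\bm a_t$ are independent, have mean zero, and satisfy $\|\bm a_t\|_\infty\le\gamma$. Their covariance matrices are diagonal, with blocks $\bm\Lambda_{t,*}$ and $\bm\Lambda_{t,\new}$. Let $\lambda^->0$ and $\lambda^+$ be the infimum and supremum of all their eigenvalues, and let $f:=\lambda^+/\lambda^-$.

Fix an integer $d$ and consider the times $t\in[t_j,t_j+d]$, $j=1,\dots,J$. At these times $\|\bm a_{t,\new}\|_\infty\le\gamma_\new$. Let $\lambda^-_\new$ and $\lambda^+_\new$ be the smallest and largest eigenvalues of $\bm\Lambda_{t,\new}$ over these times, and let $g:=\lambda^+_\new/\lambda^-_\new$.

\subsection{Model on $\xt$}

The support $\T_t$ of $\xt$ has at most $s$ elements, and the nonzero entries have magnitude at least $x_{\min}$. The supports are not random. (Random supports independent of the $\bm a_t$ are covered by conditioning on them.)

Support change is measured by $h^*(\beta)$, the least $h$ with the following property. For each block of times $[(u-1)\beta,u\beta-1]$ there are pairwise disjoint sets $\T_{(1)},\T_{(2)},\dots$ such that
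\begin{itemize}
\item every $\T_t$ in the block is contained in some union $\T_{(i)}\cup\T_{(i+1)}$, and
\item each such union contains $\T_t$ for at most $h$ times $t$ in the block.
\end{itemize}

\subsection{Subspace Denseness}

For any matrix $\bm A$ with $n$ rows, let $\kappa_s(\bm A):=\max_{|\T|\le s}\|\I_\T'\bm A\|$. This quantity obeys the triangle inequality, is at most $\|\bm A\|$, and satisfies $\kappa_s(\bm A\bm B)\le\kappa_s(\bm A)\|\bm B\|$. In particular, deleting columns cannot increase it.

\section{Main Result}\label{result}

\subsection{Main Result}

Given algorithm parameters $\alpha$ and $K$, define
\[
\mathcal I_{j,k}:=[t_j+(k-1)\alpha,\ t_j+k\alpha-1]\quad(1\le k\le K),\qquad
\mathcal I_{j,K+1}:=[t_j+K\alpha,\ t_{j+1}-1].
\]

\begin{theorem}[Lois and Vaswani \cite{LV}]\label{main}
Let
\[
0<\zeta\le\min\left(\frac{10^{-4}}{r^2},\ \frac{1.5\times10^{-4}}{r^2f},\ \frac1{r^3\gamma^2}\right),
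\]
and assume the following.
\begin{enumerate}
\item The initial estimate $\Phat_{(0)}$, an $n\times r_0$ basis matrix, satisfies $\|(\I-\Phat_{(0)}\Phat_{(0)}')\bm P_{(0)}\|\le r_0\zeta$.
\item The parameters of the algorithm satisfy
\begin{gather*}
K=\left\lceil\frac{\log(0.17c\zeta)}{\log0.72}\right\rceil,\qquad
\xi=\sqrt c\,\gamma_\new+\sqrt\zeta(\sqrt r+\sqrt c),\qquad
7\xi\le\omega\le x_{\min}-7\xi,\\
\alpha\ge\frac{4800\max\{16,(1.2\xi)^4\}}{(\zeta\lambda^-)^2}\,\tau,
\quad\text{where }\tau:=\log(6KJ)+11\log n.
\end{gather*}
\item For $j=1,\dots,J$, $t_{j+1}-t_j>d\ge K\alpha$ and $r<\min\{n,t_{j+1}-t_j\}$. Also $\xi\le x_{\min}/14$ and $g\le\sqrt2$.
\item $h^*(\alpha)\le\alpha/200$.
\item $\kappa_{2s}(\bm P_{(J)})\le0.3$ and $\max_j\kappa_{2s}(\bm P_{(j),\new})\le0.02$.
\end{enumerate}
Then, with probability at least $1-n^{-10}$, the output of ReProCS satisfies the following at all times $t$.
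\begin{enumerate}
\item $\hat\T_t=\T_t$.
\item The error $\bm e_t:=\hat{\bm x}_t-\xt=\lt-\hat{\bm\ell}_t$ obeys
\[
\|\bm e_t\|\le\begin{cases}
1.2\big(1.83\sqrt\zeta+0.72^{k-1}\sqrt c\,\gamma_\new\big)&t\in\mathcal I_{j,k},\ k\le K,\\
2.4\sqrt\zeta&t\in\mathcal I_{j,K+1}.
\end{cases}
\]
\item The subspace error $\mathrm{SE}_t:=\|(\I-\Phat_t\Phat_t')\bm P_{(j)}\|$ obeys
\[
\mathrm{SE}_t\le\begin{cases}
10^{-2}\sqrt\zeta+0.72^{k-1}&t\in\mathcal I_{j,k},\ k\le K,\\
10^{-2}\sqrt\zeta&t\in\mathcal I_{j,K+1}.
\end{cases}
\]
\end{enumerate}
\end{theorem}

The same proof gives a little more.

\begin{corollary}\label{stronger}
Theorem \ref{main} remains true if assumption 5 is weakened to $\kappa_s(\bm P_{(J)})\le0.3$ and $0.72^{k-1}$ is replaced by $0.3^{k-1}$ in the conclusions.
\end{corollary}

\subsection{The ReProCS Algorithm}

The algorithm \cite{qiu} knows the $t_j$ and the $c_{j,\new}$. It starts from $\Phat_0=\Phat_{(0)}$ and does the following at each time $t$, with $\bm\Phi:=\I-\Phat_{t-1}\Phat_{t-1}'$. Ties are broken by a fixed rule.
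\begin{enumerate}
\item Let $\hat{\bm x}_{t,\mathrm{cs}}$ minimize $\|\bm x\|_1$ subject to $\|\bm\Phi(\bm m_t-\bm x)\|\le\xi$. Set $\hat\T_t:=\{i:|(\hat{\bm x}_{t,\mathrm{cs}})_i|>\omega\}$.
\item Set $\hat{\bm x}_t:=\I_{\hat\T_t}(\bm\Phi\I_{\hat\T_t})^\dagger\bm\Phi\bm m_t$ and $\hat{\bm\ell}_t:=\bm m_t-\hat{\bm x}_t$.
\item Suppose $t$ is the last time in $\mathcal I_{j,k}$, with $k\le K$. Put $\bm\Psi:=\I-\Phat_{(j-1)}\Phat_{(j-1)}'$, and let the basis matrix $\bm Q$ consist of the top $c_{j,\new}$ eigenvectors of
\[
\frac1\alpha\sum_{u\in\mathcal I_{j,k}}\bm\Psi\hat{\bm\ell}_u\hat{\bm\ell}_u'\bm\Psi .
\]
Set $\Phat_t=\Phat_{j,k}:=[\Phat_{(j-1)}\ \bm Q]$, and if $k=K$ set $\Phat_{(j)}:=\Phat_{j,K}$. At all other times set $\Phat_t:=\Phat_{t-1}$.
\end{enumerate}
We also write $\Phat_{j,0}:=\Phat_{(j-1)}$. Thus $\Phat_{t-1}=\Phat_{j,k}$ whenever $t\in\mathcal I_{j,k+1}$ and $0\le k\le K$.

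\section{Discussion and Comparison with Other Proofs}\label{discussion}

The proof in \cite{LV} obtains sparse recovery from the restricted isometry theorem \cite{rip}. For the subspace update it splits the sample covariance along a QR decomposition and applies the $\sin\theta$ theorem \cite{DK}. It then controls six random sums by the matrix Hoeffding inequality \cite{tropp}. Bounding their means requires a lemma on block tridiagonal matrices. The outcome is a rational recursion with a separate formula for the first update.

The simplest later analyses that we know are those of Narayanamurthy and Vaswani \cite{dyn,norst,fast}. They replace the tridiagonal lemma by a row count and isolate the update as a theorem on PCA in data-dependent noise. That theorem is proved by the $\sin\theta$ theorem followed by term-by-term matrix concentration \cite{ddn,fast}, and sparse recovery still goes through restricted isometry. These papers allow a much smaller $\alpha$, but they concern different algorithms and models and do not contain Theorem \ref{main}. For example, their main theorems need the fraction of outliers in each row to be $O(1/f^2)$, whereas assumption 4 does not involve $f$.

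We keep the row count and dispense with the restricted isometry theorem, the $\sin\theta$ theorem and matrix concentration. Each is replaced by a direct argument of a few lines. There is one random quantity per update, and one calculation covers every update, including the first.

\section{Proof of Theorem \ref{main}}\label{proof}

Of assumption 5 we use only $\kappa_s(\bm P_{(J)})\le0.3$. This bound passes to every $\bm P_{(j)}$ and $\bm P_{(j),\new}$. Note also that $r\zeta\le10^{-2}\sqrt\zeta\le10^{-4}$.

\subsection{Three Main Lemmas}

When $j$ is fixed we abbreviate
\[
\bm P_*:=\bm P_{(j-1)},\qquad \bm P_\new:=\bm P_{(j),\new},\qquad
\bm\Phi_k:=\I-\Phat_{j,k}\Phat_{j,k}',\qquad\bm\Psi:=\bm\Phi_0 .
\]

\begin{definition}
Let $q_k:=0.31\cdot0.3^k+\zeta/2$. Let $\rho_k:=0.3^k$ for $0\le k<K$, and $\rho_K:=0$. The estimate $\Phat_{j,k}$ is \emph{good} if it is a basis matrix,
\[
\|\bm\Psi\bm P_*\|\le r_{j-1}\zeta,\qquad\text{and, when }k\ge1,\qquad\|\bm\Phi_k\bm P_\new\|\le q_k .
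\]
\end{definition}

If $\Phat_{j,k}$ is good, then so is $\Phat_{j,0}$. The next two lemmas are deterministic and are proved in the appendices.

\begin{lem}[Properties of a good estimate]\label{good}
If $\Phat_{j,k}$ is good, then
\begin{enumerate}
\item $\|\bm\Phi_k\bm P_{(j)}\|\le r_j\zeta+\rho_k$, and $\|\bm\Phi_k\lt\|\le\sqrt\zeta+\rho_k\|\bm a_{t,\new}\|$ for $t\in[t_j,t_{j+1})$;
\item $\kappa_s(\Phat_{j,k})\le0.4$;
\item $\sigma_{\min}(\bm\Psi\bm P_\new)\ge0.99$ and $\kappa_s(\bm\Phi_k\bm P_\new)\le q_k$.
\end{enumerate}
\end{lem}

\begin{lem}[Sparse Recovery Lemma]\label{cs}
Let $\Phat_{t-1}$ be a basis matrix with $\kappa_s(\Phat_{t-1})\le0.4$, and let $\bm\Phi=\I-\Phat_{t-1}\Phat_{t-1}'$. If $\|\bm\Phi\lt\|\le\xi$, then $\hat\T_t=\T_t$ and
\begin{equation}\label{et}
\bm e_t=\bm M_t\lt,\qquad\bm M_t:=\I_{\T_t}\bm G_t\I_{\T_t}'\bm\Phi,
\end{equation}
where $\bm G_t:=(\I_{\T_t}'\bm\Phi\I_{\T_t})^{-1}$ satisfies $\|\bm G_t\|\le1.2$.
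\end{lem}

Suppose that $\Phat_{j,k}$ is good and $t\in\mathcal I_{j,k+1}$. Either $t\le t_j+d$ or $\rho_k=0$, so Lemma \ref{good} gives $\|\bm\Phi_k\lt\|\le\sqrt\zeta+\rho_k\sqrt c\,\gamma_\new\le\xi$. Hence Lemma \ref{cs} applies, and
\begin{equation}\label{err}
\hat\T_t=\T_t,\qquad\|\bm e_t\|\le1.2\big(\sqrt\zeta+\rho_k\sqrt c\,\gamma_\new\big)\le1.2\xi .
\end{equation}
Formula \eqref{et} does not involve the nonzero values of $\xt$. So the subspace estimates, up to and including the first one that is not good, are functions of the preceding $\bm a_t$ alone.

\begin{lem}[Subspace Recovery Lemma]\label{pca}
Let $0\le k<K$. Condition on any values of the $\bm a_t$ preceding $\mathcal I_{j,k+1}$ for which $\Phat_{j,k}$ and all earlier estimates are good. Then $\Phat_{j,k+1}$ is good with conditional probability at least $1-e^{-\tau}$.
\end{lem}

\subsection{Two Lemmas for Proving Lemma \ref{pca}}

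\begin{lem}\label{pert}
Let $\bm B,\bm C,\bm D$ be $n\times p$ matrices with $p<n$ and $\|\bm D\|\le1$. Suppose that
\[
\bm S=\bm D\bm B'-\bm C\bm D'+\bm R
\]
is symmetric positive semidefinite, and let the basis matrix $\bm Q$ consist of its top $p$ eigenvectors. Then
\[
\|(\I-\bm Q\bm Q')\bm D\|\;\sigma_{\min}(\bm B)\le\|\bm C\|+2\|\bm R\| .
\]
\end{lem}

\begin{proof}
The null space of $\bm D'$ has codimension at most $p$, and on it $\bm v'\bm S\bm v=\bm v'\bm R\bm v$. By the min--max principle, the $(p+1)$st largest eigenvalue of $\bm S$ is at most $\|\bm R\|$. With $\bm\Pi:=\I-\bm Q\bm Q'$, this says that $\|\bm\Pi\bm S\|\le\|\bm R\|$. Therefore
\[
\|\bm\Pi\bm D\|\,\sigma_{\min}(\bm B)\le\|\bm\Pi\bm D\bm B'\|=\|\bm\Pi(\bm S+\bm C\bm D'-\bm R)\|\le\|\bm C\|+2\|\bm R\|.\qedhere
\]
\end{proof}

We use McDiarmid's inequality \cite{mcd} in the following form. If $F$ is a function of $\alpha$ independent random vectors, and changing any one of them changes $F$ by at most $b$, then $\mathbb P(F\ge\E F+\epsilon)\le\exp(-2\epsilon^2/(\alpha b^2))$ for all $\epsilon>0$.

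\begin{lem}\label{conc}
Let $\bm z_1,\dots,\bm z_\alpha$ be independent random vectors with $\|\bm z_t\|\le\mu$, and let $\bm S=\frac1\alpha\sum_t\bm z_t\bm z_t'$. If $\tau\ge1$, then $\|\bm S-\E\bm S\|\le2\mu^2\sqrt{\tau/\alpha}$ with probability at least $1-e^{-\tau}$.
\end{lem}

\begin{proof}
Let $F:=\|\bm S-\E\bm S\|_F$, which dominates the spectral norm. By independence, $\E F^2\le\alpha^{-2}\sum_t\E\|\bm z_t\|^4$, so $\E F\le\mu^2/\sqrt\alpha$. Since $\|\bm z\bm z'-\bm w\bm w'\|_F^2\le\|\bm z\|^4+\|\bm w\|^4$, McDiarmid's inequality applies with $b=\sqrt2\mu^2/\alpha$. Take $\epsilon=\mu^2\sqrt{\tau/\alpha}$.
\end{proof}

\subsection{Proof of Lemma \ref{pca}}

\begin{proof}
All sums run over $t\in\mathcal I_{j,k+1}$, and all probabilities and expectations are conditional. Put $p:=c_{j,\new}$, $q:=q_k\le1/3$ and $\lambda:=\lambda^-_\new\ge\lambda^-$. The eigenvalues of each $\bm\Lambda_{t,\new}$ lie between $\lambda$ and $\sqrt2\lambda$.

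\emph{Step 1: concentration.} The update computes the top $p$ eigenvectors $\bm Q$ of $\bm S:=\frac1\alpha\sum_t\bm z_t\bm z_t'$, where $\bm z_t:=\bm\Psi(\lt-\bm e_t)$. By \eqref{et},
\[
\bm z_t=(\bm D-\bm N_t)\bm a_{t,\new}+\bm O_t\bm a_{t,*},
\]
where
\[
\bm D:=\bm\Psi\bm P_\new,\qquad\bm N_t:=\bm\Psi\bm M_t\bm P_\new,\qquad\bm O_t:=\bm\Psi(\I-\bm M_t)\bm P_* .
\]
The conditioning fixes these matrices, so the $\bm z_t$ are independent. Lemma \ref{good} applied to $\Phat_{j,0}$ gives $\|\bm\Psi\lt\|\le\xi$, and so $\|\bm z_t\|\le2.2\xi$ by \eqref{err}. By Lemma \ref{conc} and the choice of $\alpha$, with probability at least $1-e^{-\tau}$,
\begin{equation}\label{dev}
\|\bm S-\E\bm S\|\le\frac{2\,(2.2)^2}{(1.2)^2\sqrt{4800}}\,\zeta\lambda^-\le0.1\,\zeta\lambda .
\end{equation}
Assume \eqref{dev} from now on. The rest of the proof is deterministic.

\emph{Step 2: decomposition.} Because $\bm a_{t,\new}$ and $\bm a_{t,*}$ are uncorrelated and have mean zero,
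\[
\E\bm S=\frac1\alpha\sum_t\Big((\bm D-\bm N_t)\bm\Lambda_{t,\new}(\bm D-\bm N_t)'+\bm O_t\bm\Lambda_{t,*}\bm O_t'\Big).
\]
Hence $\bm S=\bm D\bm B'-\bm C\bm D'+\bm R$, with
\begin{gather*}
\bm C:=\frac1\alpha\sum_t\bm N_t\bm\Lambda_{t,\new},\qquad
\bm B:=\bm D\Big(\frac1\alpha\sum_t\bm\Lambda_{t,\new}\Big)-\bm C,\\
\bm R:=\frac1\alpha\sum_t\bm N_t\bm\Lambda_{t,\new}\bm N_t'+\frac1\alpha\sum_t\bm O_t\bm\Lambda_{t,*}\bm O_t'+(\bm S-\E\bm S).
\end{gather*}

\emph{Step 3: bounds on the three matrices.} In each block of the definition of $h^*(\alpha)$, a given index lies in at most two of the unions $\T_{(i)}\cup\T_{(i+1)}$. The interval $\mathcal I_{j,k+1}$ meets at most two blocks. So the index belongs to $\T_t$ for at most $4h^*(\alpha)\le\alpha/50$ of its times.

Let $\bm v$ be a unit vector. By \eqref{et} and part 3 of Lemma \ref{good}, $\|\bm N_t'\bm v\|\le1.2q\,\|(\bm\Psi\bm v)_{\T_t}\|$. Squaring, summing and using the count above gives
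\begin{equation}\label{key}
\frac1\alpha\sum_t\|\bm N_t'\bm v\|^2\le\frac{(1.2q)^2}{50}.
\end{equation}
By Cauchy--Schwarz, $\|\bm C'\bm v\|\le\sqrt2\lambda\cdot1.2q/\sqrt{50}=0.24q\lambda$. Since $\sigma_{\min}(\bm D)\ge0.99$, we obtain
\[
\|\bm C\|\le0.24q\lambda\le0.08\lambda,\qquad\sigma_{\min}(\bm B)\ge0.99\lambda-0.08\lambda\ge0.9\lambda .
\]
Next, $\bm\Phi_k=\bm\Phi_k\bm\Psi$ gives $\|\bm O_t\|\le2.2\|\bm\Psi\bm P_*\|\le2.2r\zeta$. Together with \eqref{key}, \eqref{dev} and $r^2f\zeta\le1.5\times10^{-4}$, this yields
\[
\|\bm R\|\le\sqrt2\lambda\,\frac{(1.2q)^2}{50}+(2.2r\zeta)^2f\lambda+0.1\zeta\lambda\le(0.014q+0.11\zeta)\lambda\le0.01\lambda .
\]

\emph{Step 4: contraction.} The range of $\bm B$ has dimension $p$, and each unit vector $\bm v$ in it satisfies $\|\bm S\bm v\|\ge(0.99\cdot0.9-0.08-0.01)\lambda>0$. So $\bm S$ has rank at least $p$. The columns of $\bm Q$ therefore lie in the range of $\bm S$, and hence in that of $\bm\Psi$. It follows that $\Phat_{j,k+1}$ is a basis matrix and $\bm\Phi_{k+1}=(\I-\bm Q\bm Q')\bm\Psi$. Lemma \ref{pert} now gives
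\[
\|\bm\Phi_{k+1}\bm P_\new\|=\|(\I-\bm Q\bm Q')\bm D\|
\le\frac{0.24q+2(0.014q+0.11\zeta)}{0.9}\le0.3q+0.35\zeta=q_{k+1}.
\]
Thus $\Phat_{j,k+1}$ is good.
\end{proof}

\section{Conclusions and Future Work}\label{conclusion}

We have derived the correctness theorem of \cite{LV}, with its original constants, from elementary linear algebra and one scalar concentration inequality. The argument relies on the large $\alpha$ that the theorem prescribes. It would be interesting to find an equally short proof for the much smaller $\alpha$ of \cite{dyn,norst,fast}.

\appendices

\section{Proof of Theorem \ref{main} and Corollary \ref{stronger}}

By assumption 1, $\Phat_{1,0}$ is good. If $\Phat_{j,K}$ is good and $j<J$, then $\Phat_{j+1,0}$ is good, by part 1 of Lemma \ref{good} with $\rho_K=0$. So the first estimate that is not good, if there is one, is produced by one of the $KJ$ updates. By Lemma \ref{pca} and a union bound, this has probability at most $KJe^{-\tau}=n^{-11}/6\le n^{-10}$.

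Suppose that all estimates are good. For $t<t_1$ the algorithm uses $\Phat_{1,0}$, and $\|\bm\Phi\lt\|\le r\zeta\sqrt r\,\gamma\le\sqrt\zeta\le\xi$. Part 2 of Lemma \ref{good} and Lemma \ref{cs} then give $\hat\T_t=\T_t$.

Now let $t\in\mathcal I_{j,k}$ with $1\le k\le K+1$. By \eqref{err},
\[
\hat\T_t=\T_t\qquad\text{and}\qquad\|\bm e_t\|\le1.2\big(\sqrt\zeta+\rho_{k-1}\sqrt c\,\gamma_\new\big).
\]
The matrix $\Phat_t$ equals $\Phat_{j,k-1}$, or $\Phat_{j,k}$ if an update occurs at time $t$. In either case, part 1 of Lemma \ref{good} gives
\[
\mathrm{SE}_t\le r\zeta+\rho_{k-1}\le10^{-2}\sqrt\zeta+\rho_{k-1}.
\]
Since $\rho_{k-1}=0.3^{k-1}$ for $k\le K$ and $\rho_K=0$, both the theorem and the corollary follow. \qed

\section{Proof of Lemma \ref{good}}

1) The choice of $K$ gives $0.3^K\le0.72^{2K}\le(c\zeta)^2\le10^{-4}\zeta$, so $q_K\le\zeta$. Hence $\|\bm\Phi_k\bm P_\new\|\le\zeta+\rho_k$ for every $k$, the case $k=0$ being trivial. Also $\|\bm\Phi_k\bm P_*\|\le\|\bm\Psi\bm P_*\|\le(r_j-1)\zeta$. Adding these bounds proves the first claim. The same two bounds give
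\[
\|\bm\Phi_k\lt\|\le r\zeta\|\bm a_t\|+\rho_k\|\bm a_{t,\new}\|,
\]
and $r\zeta\|\bm a_t\|\le r^{3/2}\gamma\zeta\le\sqrt\zeta$.

2) Let $\bm P:=\bm P_*$ if $k=0$, and $\bm P:=\bm P_{(j)}$ otherwise. Then $\bm P$ has the same size as $\Phat_{j,k}$, and $\|\bm\Phi_k\bm P\|\le r\zeta+q_1<0.1$. By \eqref{sym},
\[
\kappa_s(\Phat_{j,k})\le\kappa_s(\bm P\bm P'\Phat_{j,k})+\|(\I-\bm P\bm P')\Phat_{j,k}\|\le0.3+0.1 .
\]

3) Since $\bm P_\new'\bm P_*=\bm0$, \eqref{sym} gives
\[
\|\bm P_\new-\bm\Psi\bm P_\new\|=\|\bm P_\new'\Phat_{j,0}\|\le\|(\I-\bm P_*\bm P_*')\Phat_{j,0}\|\le r\zeta\le0.01 .
\]
So $\sigma_{\min}(\bm\Psi\bm P_\new)\ge0.99$ and $\kappa_s(\bm\Psi\bm P_\new)\le0.31\le q_0$. For $k\ge1$ we have $\kappa_s(\bm\Phi_k\bm P_\new)\le\|\bm\Phi_k\bm P_\new\|\le q_k$. \qed

\section{Proof of Lemma \ref{cs}}

Write $\T:=\T_t$, $\Phat:=\Phat_{t-1}$ and $\bm w:=\hat{\bm x}_{t,\mathrm{cs}}-\xt$. The vector $\xt$ is feasible for the $\ell_1$ program. Hence $\|\bm\Phi\bm w\|\le2\xi$ and $\|\xt+\bm w\|_1\le\|\xt\|_1$, and the latter implies $\|\bm w_{\T^c}\|_1\le\|\bm w_\T\|_1$.

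This last inequality remains true when $\T$ is replaced by the set $\mathcal V$ indexing the $s$ entries of $\bm w$ of largest magnitude. Therefore
\[
\|\bm w_{\mathcal V^c}\|^2\le\|\bm w_{\mathcal V^c}\|_\infty\|\bm w_{\mathcal V}\|_1\le\|\bm w_{\mathcal V}\|^2 .
\]
Since $\bm w=\bm\Phi\bm w+\Phat\Phat'\bm w$, it follows that
\[
\frac{\|\bm w\|}{\sqrt2}\le\|\bm w_{\mathcal V}\|\le2\xi+0.4\|\bm w\|,
\]
and so $\|\bm w\|<7\xi$. The entries of $\hat{\bm x}_{t,\mathrm{cs}}$ thus have magnitude less than $7\xi\le\omega$ off $\T$, and greater than $x_{\min}-7\xi\ge\omega$ on $\T$. This proves $\hat\T_t=\T$.

Finally, the eigenvalues of $\I_\T'\bm\Phi\I_\T=\I-(\I_\T'\Phat)(\I_\T'\Phat)'$ are at least $1-0.4^2$, so $\|\bm G_t\|\le1/0.84<1.2$. Because $\bm\Phi$ is an orthogonal projection, $(\bm\Phi\I_\T)^\dagger=\bm G_t\I_\T'\bm\Phi$. Hence $\hat{\bm x}_t=\bm M_t(\xt+\lt)=\xt+\bm M_t\lt$, which is \eqref{et}. \qed

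\end{document}
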